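\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Exa}[Theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Corr}{\mathrm{Corr}^{\G}}
\newcommand{\Reg}{\mathrm{Corr}^{\G}_{\reg}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
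\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\ovot}{\mathbin{\bar{\otimes}}}

\begin{document}

\title{Equivariant Eilenberg-Watts theorems for arbitrary module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a locally compact quantum group $\G$, the equivariant Eilenberg-Watts theorems of J.\ De Ro describe the category $\Corr(A,B)$ of equivariant correspondences by module functors between particular module categories over $\Rep(\G)$ or $\Rep(\hat\G)$. We prove such a theorem for every complete $W^*$-module category $\sM$ with a generator, over the tensor category $\Corr(C,C)$ of any non-zero $\G$-$W^*$-algebra $C$. Namely, we reconstruct from $\sM$ a $\G$-$W^*$-algebra $B$, unique up to equivariant Morita equivalence, such that the module functors $\sM\to\Corr(A,C)$ form the category $\Corr(A,B)$ for every $A$. This yields an Ostrik theorem for locally compact quantum groups, and De Ro's theorems are special cases with $C=\C$ and $C=L^\infty(\G)$. We also show that, for every $C$, the Drinfeld center of $\Corr(C,C)$ is the representation category of the Drinfeld double of $\G$.
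\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a locally compact quantum group acting on von Neumann algebras $A$ and $B$. We write $\Corr(A,B)$ for the $W^*$-category of equivariant $A$-$B$-correspondences \cite{DCDR24}, and $\Rep^\G(A)=\Corr(A,\C)$. Extending Rieffel's theorem for the trivial group \cite{Rie74} and his own result for compact quantum groups \cite{DR25a}, De Ro proved in \cite[Theorems 3.8 and 4.7]{DR25} that Connes fusion induces equivalences
\begin{equation}\label{known}
\begin{split}
\Corr(A,B)&\simeq\Fun_{\Rep(\G)}(\Rep^\G(B),\Rep^\G(A))\\
&\simeq\Fun_{\Rep(\G)}(\Rep(B\rtimes\G),\Rep(A\rtimes\G))\simeq\Fun_{\Rep(\hat\G)}(\Rep(B),\Rep(A)).
\end{split}
\end{equation}
These results concern module categories that are already known to come from an action, and the acting category is the representation category of $\G$ or of its dual. In this paper we remove both restrictions.

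Let $C$ be any non-zero $\G$-$W^*$-algebra. Let $\sT$ be the tensor category $\Corr(C,C)$, or any full tensor subcategory containing the ideal generated by $\Omega=L^2(C)\otimes L^2(\G)\otimes L^2(C)$. Let $\sM$ be any $W^*$-module category over $\sT$ with direct sums, subobjects and a generator. We construct a $\G$-$W^*$-algebra $B$ and a module functor $\Phi:\sM\to\Corr(B,C)$ such that
\begin{equation}\label{new}
\Corr(A,B)\simeq\Fun_\sT(\sM,\Corr(A,C)):\ \cG\mapsto\cG\boxtimes_B\Phi(-)
\end{equation}
for every $\G$-$W^*$-algebra $A$ (see Theorem \ref{main}). The pair $(B,\Phi)$ is unique up to equivariant Morita equivalence. For $\sM=\Corr(B,C)$ one recovers $B$, so that
\[
\Corr(A,B)\simeq\Fun_{\Corr(C,C)}(\Corr(B,C),\Corr(A,C))
\]
for all $A$, $B$ and all $C\neq0$. The first two equivalences in \eqref{known} are instances of \eqref{new} with $C=\C$, and the third is an instance with $C=L^\infty(\G)$.

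The construction also tells us which module categories come from actions. A $\Rep(\G)$-module category is of the form $\Rep(B\rtimes\G)$ if and only if the regular representation acts on it by a faithful functor that preserves generators. The same condition characterizes the $\Rep(\hat\G)$-module categories $\Rep(B)$. Thus the equivalences \eqref{known} extend to biequivalences onto intrinsically defined $2$-categories (see Corollaries \ref{biequivalence} and \ref{special}). Among the module categories on which $\Omega$ acts faithfully, we determine exactly which sources, and which targets, always admit an Eilenberg-Watts theorem (see Theorem \ref{sharp}).

Reconstruction results of this kind go back to Ostrik \cite{Os03}. They are known for compact quantum groups \cite{DCY13,Nes14} and for rigid $C^*$-tensor categories \cite{JP17}, where a $2$-categorical version was recently given in \cite{Sh26}. For the trivial group, see \cite{GLR85,HNP24}. These results use semisimplicity and duals, which are not available here. We work instead with the single absorbing object $\Omega$, in the spirit of \cite{HP17} and of the use of Fell absorption in \cite{DR25}. For $X\in\sM$, the algebra $\End(X\lhd\Omega)$ carries a coaction of a degenerate multiplicative unitary, and this forces it to be a two-sided crossed product. The analytic input is a commutation theorem (Theorem \ref{commutation}). It is closely related to the description by De Commer and Krajczok of the standard form of a braided tensor product \cite{DCK24,DCK25}, and we give a direct proof of the version that we need.

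In the last section we prove that
\[
\cZ(\Corr(C,C))\simeq\Rep(D(\G))
\]
as braided $W^*$-tensor categories, for every $C\neq0$ (see Theorem \ref{center}). The case $C=\C$, which we use, is the last main result of \cite{DR25}.

\section{Preliminaries}

Homomorphisms and representations of von Neumann algebras are unital, normal and $*$-preserving. We write $\ovot$ for the von Neumann algebra tensor product, and we use Tomita's formula $(N_1\ovot N_2)\cap(N_3\ovot N_4)=(N_1\cap N_3)\ovot(N_2\cap N_4)$ without comment. Associators and unitors are suppressed.

\subsection{W*-categories and module categories}

We refer to \cite{GLR85} for $W^*$-categories. Such a category is \emph{complete} if it has all direct sums and all projections split. An object is a \emph{generator} if every object embeds isometrically in a direct sum of copies of it. Normal $*$-functors preserve direct sums and subobjects, so a natural transformation between them is determined by its value at a generator. The multiple of an object $X$ by a Hilbert space $K$ has endomorphism algebra $\cB(K)\ovot\End(X)$, on which a normal $*$-functor $F$ acts as $\id\otimes F$.

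As in \cite{DR25}, a $W^*$-tensor category $\sT$ need not have a unit, and no unit axiom is imposed on its actions. A \emph{$\sT$-module} is a complete $W^*$-category $\sM$ with a generator, together with a functor $\lhd:\sM\times\sT\to\sM$ that is a normal $*$-functor in each variable, and unitary associators satisfying the pentagon axiom. A \emph{module functor} is a normal $*$-functor $F$ with natural unitaries $S_{X,T}:F(X\lhd T)\to F(X)\lhd T$ such that
\begin{equation}\label{modulefunctor}
S_{X,T\otimes T'}=(S_{X,T}\lhd1)S_{X\lhd T,T'}.
\end{equation}
A \emph{module transformation} $\eta:F\Rightarrow G$ is a natural transformation with $S^G_{X,T}\eta_{X\lhd T}=(\eta_X\lhd1)S^F_{X,T}$. This defines the category $\Fun_\sT(\sM,\sN)$.

\subsection{Locally compact quantum groups and actions}\label{lcqg}

Fix a locally compact quantum group $\G$ \cite{KV00,KV03}, and put $M=L^\infty(\G)$, $\hat M=L^\infty(\hat\G)$ and $L=L^2(\G)$. The multiplicative unitaries $W\in M\ovot\hat M$ and $V\in\hat M'\ovot M$ satisfy
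\[
\Delta(m)=W^*(1\otimes m)W=V(m\otimes1)V^*,\qquad W_{12}W_{13}W_{23}=W_{23}W_{12},\qquad(R\otimes\hat R)(W)=W,
\]
where $R,\hat R$ are the unitary antipodes. We have $\hat W=W_{21}^*$, and $(u_\G\otimes1)V(u_\G\otimes1)=W_{21}$ for a self-adjoint unitary $u_\G$. Moreover $M\cap\hat M=\C1$, and $\Delta(m)=1\otimes m$ only for scalar $m$.

Objects of $\Rep(\G)$ are Hilbert spaces $Y$ with a unitary $U_Y\in\cB(Y)\ovot M$ such that $(\id\otimes\Delta)(U_Y)=U_{Y,12}U_{Y,13}$. The tensor product is given by $U_{Y\otimes Y'}=U_{Y,13}U_{Y',23}$. We give $L$ the representation $V$, and we write $Y_0$ for the space $Y$ with the trivial representation. A \emph{left representation} is a unitary of the form $U_{Y,21}$.

A \emph{$\G$-$W^*$-algebra} is a von Neumann algebra $A$, possibly zero, with an injective homomorphism $\alpha:A\to A\ovot M$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. The actions on $A,B,C$ are denoted by $\alpha,\beta,\gamma$. A \emph{left action} is an injective homomorphism $\nu:N\to M\ovot N$ with $(\id\otimes\nu)\nu=(\Delta\otimes\id)\nu$. Let $\circ:B\to B^\circ$ be the anti-isomorphism onto the opposite algebra. The formula $\beta^\circ(b^\circ)=((\circ\otimes R)\beta(b))_{21}$ gives a bijection between actions on $B$ and left actions on $B^\circ$.

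For every left action, \cite[Theorem 2.7]{Va01} states that
\begin{equation}\label{vaes}
\nu(N)=\{z\in M\ovot N\mid(\id\otimes\nu)(z)=(\Delta\otimes\id)(z)\}.
\end{equation}
Apply this to a von Neumann subalgebra $N_0\subseteq N$ with $\nu(N_0)\subseteq M\ovot N_0$. We find that
\begin{equation}\label{detect}
n\in N,\quad\nu(n)\in M\ovot N_0\quad\Longrightarrow\quad n\in N_0.
\end{equation}
In particular, the slices of $\nu(N)$ generate $N$.

The \emph{Drinfeld double} $D(\G)$ is a locally compact quantum group with $L^\infty(D(\G))=M\ovot\hat M$. We need two facts about it (\cite{BV05}, see also \cite[Section 5.1]{DR25}). Its left representations are exactly the unitaries $U_{13}\hat U_{23}$, where $U$ and $\hat U$ are left representations of $\G$ and $\hat\G$ on one Hilbert space such that
\begin{equation}\label{YD}
W_{12}U_{13}\hat U_{23}=\hat U_{23}U_{13}W_{12}.
\end{equation}
For the left regular representation of $D(\G)$, the unitaries $U$ and $\hat U$ are obtained by applying normal representations of $\hat M$ and $M$ to the second legs of $W$ and $\hat W$.

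\subsection{Equivariant correspondences}

An object of $\Rep^\G(A)$ is an $X\in\Rep(\G)$ with a representation $\pi_X$ of $A$ such that $(\pi_X\otimes\id)\alpha(a)=U_X(\pi_X(a)\otimes1)U_X^*$. Since these operators commute with $\pi_X(A)'\otimes1$, we obtain a left action
\[
N_X:=\pi_X(A)',\qquad\nu_X(n):=U_{X,21}^*(1\otimes n)U_{X,21}.
\]
An object of $\Corr(A,B)$ is an $X\in\Rep^\G(A)$ with a homomorphism $\rho_X:B^\circ\to N_X$ that is equivariant, i.e.\ $(\id\otimes\rho_X)\beta^\circ=\nu_X\rho_X$. Morphisms intertwine $\pi$, $\rho$ and $U$. We call $X$ a \emph{Morita correspondence} if $\pi_X$ is faithful and $\rho_X$ is bijective. An example is $L^2(B)\in\Corr(B,B)$, with the unitary implementation $U_\beta$ of \cite{Va01}.

We use the following results of \cite[Section 5]{DCDR24}. The Connes fusion $X\boxtimes_BY$ of equivariant correspondences carries a natural $\G$-representation, which does not depend on the two outer actions, and the usual associators and unitors are equivariant. Fusion over $\C$ is the tensor product. A Morita correspondence $X\in\Corr(A,B)$ has a conjugate $\overline X\in\Corr(B,A)$ with $\overline X\boxtimes_AX\cong L^2(B)$ and $X\boxtimes_B\overline X\cong L^2(A)$.

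In a plain tensor product of correspondences, we keep only the left action on the first factor and the right action on the last. With this convention,
\begin{equation}\label{unitor}
X\boxtimes_B(L^2(B)\otimes Y)=X\otimes Y.
\end{equation}

\subsection{Regular correspondences}

Put $\Omega_{A,B}=L^2(A)\otimes L\otimes L^2(B)\in\Corr(A,B)$. We call a correspondence \emph{regular} if it embeds in a multiple of $\Omega_{A,B}$. The regular correspondences form a full subcategory $\Reg(A,B)$. The larger category $\Corr(A,B)$ also has a generator, because every object is a direct sum of cyclic ones, and these form a set up to isomorphism.

\begin{Lem}\label{regular}
Let $X\in\Corr(A,\C)$ and $Y\in\Corr(\C,B)$. Then $X\otimes L\otimes Y$ is regular, and it generates $\Reg(A,B)$ if $\pi_X$ and $\rho_Y$ are faithful. A fusion product is regular as soon as one of its factors is. Finally, $\Reg(A,\C)=\Rep(A\rtimes\G)$.
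\end{Lem}

\begin{proof}
By Fell absorption \cite[Proposition 2.1]{DR25}, the unitaries $U_X$ and $(u_\G\otimes1)U_{Y,21}^*(u_\G\otimes1)$ are isomorphisms
\[
X\otimes L\cong(X\otimes L,(\pi_X\otimes\id)\alpha,V_{23}),\qquad L\otimes Y\cong(L\otimes Y,(\Ad u_\G\otimes\rho_Y)\beta^\circ,V_{13}).
\]
The right hand sides are normal $*$-functors of $\pi_X$ and $\rho_Y$ alone. A faithful representation of a von Neumann algebra is a generator, so the first assertion follows. The second then follows from \eqref{unitor} and its left handed version. For $X=L^2(A)$, the first display is the standard representation of $A\rtimes\G$, which gives the third.
\end{proof}

\section{Two-sided crossed products}

From now on we fix a $\G$-$W^*$-algebra $C\neq0$, and we put
\[
H=L\otimes L^2(C)\in\Corr(\C,C),\qquad Q=\End(H),\qquad\Omega=\Omega_{C,C}=L^2(C)\otimes H.
\]
We view $M\subseteq\cB(H)$ through the first tensor factor, and we write
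\[
w=U_H\in\cB(H)\ovot M\subseteq\cB(H\otimes H).
\]
Then $M$ commutes with $\rho_H(C^\circ)$, and $w(m\otimes1)w^*=\Delta(m)$ for $m\in M$. Hence $w_{23}U_{Y,12}=U_{Y,12}U_{Y,13}w_{23}$ for $Y\in\Rep(\G)$, which means that
\begin{equation}\label{fell}
U_Y:Y\otimes H\to Y_0\otimes H
\end{equation}
is an isomorphism in $\Corr(\C,C)$. Taking $Y=H$, we get $w_{23}w_{12}=w_{12}w_{13}w_{23}$, and we see that $\Omega\boxtimes_C\Omega$ is a non-zero multiple of $\Omega$.

\subsection{Endomorphism algebras}

For a left action $(N,\nu)$, define the von Neumann algebra
\[
\cE(N)=\{z\in\rho_H(C^\circ)'\ovot N\mid(\id\otimes\nu)(z)=w_{12}z_{13}w_{12}^*\}\subseteq\cB(H)\ovot N.
\]
It contains $Q\otimes1$, and \eqref{vaes} shows that
\begin{equation}\label{corner}
\cE(N)\cap(M\ovot N)=\nu(N).
\end{equation}

\begin{Lem}\label{model}
For $X\in\Rep^\G(B)$, the flip identifies the endomorphism algebra of $X\otimes H\in\Corr(B,C)$ with $\cE(N_X)$. For $\cG\in\Corr(A,B)$, the map $x\mapsto1_\cG\boxtimes x$ becomes $\id\otimes\lambda:\cE(N_X)\to\cE(N_{\cG\boxtimes X})$, where $\lambda(n)=1\boxtimes n$.
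\end{Lem}

\begin{proof}
An operator $x$ on $X\otimes H$ is a bimodule map if and only if $x\in N_X\ovot\rho_H(C^\circ)'$. It is equivariant if and only if
\begin{equation}\label{equivariant}
w_{23}x_{12}w_{23}^*=U_{X,13}^*x_{12}U_{X,13}.
\end{equation}
These are the conditions defining $\cE(N_X)$. The two maps in the last assertion extend to normal homomorphisms on $\cB(H)\ovot N_X$ that agree on elementary tensors.
\end{proof}

\subsection{Commutation theorem}

We now show that $\cE(N)$ has no elements beyond the evident ones. The proof uses the Heisenberg and anti-Heisenberg pairs of \cite{MRW14}. That one pair of each kind gives a representation of the Drinfeld double is also known, see \cite{Roy15}.

\begin{Theorem}\label{commutation}
For every left action $(N,\nu)$, the von Neumann algebra $\cE(N)$ is generated by $Q\otimes1$ and $\nu(N)$.
\end{Theorem}

\begin{proof}
If $M$ is represented on $E$ and $\hat M$ on $F$, write $W_{EF}$ for the image of $W$, acting on the tensor factors $E$ and $F$. Choose a Hilbert space $X$ with a faithful representation of $N$ and a representation of $\hat M$ such that $\nu(n)=W_{LX}^*(1\otimes n)W_{LX}$. For instance, take $X=L\otimes L^2(N)$, with $N$ acting by $\nu$ and $\hat M$ acting on the first factor.

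Put $r=W_{HX}$. By \eqref{fell} for the representation $U_X=(W_{LX})_{21}$, we have
\[
\cE:=\cE(N)=(\cB(H)\ovot N)\cap r^*(Q\ovot\cB(X))r.
\]
Let $\cE_0\subseteq\cE$ be generated by $Q\otimes1$ and $\nu(N)=r^*(1\otimes N)r$.

Suppose that both $M$ and $\hat M$ are represented on $E$. On $H\otimes X\otimes E$, consider $a_E=W_{HE}$ and $b_E=W_{EX}^*$. Omitting trivial legs, we have
\begin{equation}\label{invariance}
a_EQa_E^*\subseteq Q\ovot\cB(E),\qquad b_ENb_E^*\subseteq N\ovot\cB(E).
\end{equation}
The first inclusion follows from \eqref{fell}, since $1\otimes Q\subseteq\End(E\otimes H)$. The second follows from $\nu(N)\subseteq M\ovot N$.

\emph{Step 1.} Let $E=L$ with the identity representations, and write $a,b$ for $a_E,b_E$. The pentagon equation reads $arb^*=b^*a$, that is, $ab=bar$. By \eqref{invariance}, $\Ad(ab)$ maps $\cE$ into $\cB(H)\ovot N\ovot\cB(E)$, and $\Ad(bar)$ maps $\cE$ into $Q\ovot\cB(X)\ovot\cB(E)$. Therefore
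\begin{equation}\label{step1}
\Ad(ab)(\cE)\subseteq Q\ovot N\ovot\cB(E).
\end{equation}

\emph{Step 2.} Let $\tau$ be a transposition of $\cB(L)$. Let $E'=L$ with the representations $\tau R$ and $\tau\hat R$, and write $a',b'$ for $a_{E'},b_{E'}$. Apply the anti-automorphism $R\otimes\tau\otimes\hat R$ to the pentagon equation. Since $(R\otimes\hat R)(W)=W$, we get $b'^*ra'=a'b'^*$, that is, $ra'b'=b'a'$. So for $q\in Q$ and $n\in N$,
\[
\Ad(a'b')(q)=\Ad(a')(q)\in Q\ovot\cB(E'),\qquad\Ad(a'b')(n)=\Ad(r^*b')(n)\in\nu(N)\ovot\cB(E').
\]
Together with \eqref{step1}, this gives
\begin{equation}\label{step2}
\Ad(a'b'ab)(\cE)\subseteq\cE_0\ovot\cB(E\otimes E').
\end{equation}

\emph{Step 3.} The unitaries $a$ and $b'$ commute, as do $a'$ and $b$. Hence
\[
a'b'ab=(a'a)(b'b),\qquad r(a'a)(b'b)=b'a'bar=(b'b)(a'a)r.
\]
These identities only use the pentagon equation, so they also hold with $H$ and $X$ replaced by $L$. In that case $a'a$ and $b'b$ are left representations of $\G$ and $\hat\G$ on $E\otimes E'$, and the second identity is \eqref{YD}. Their product is thus a left representation $\cV$ of $D(\G)$. Let $\sigma:M\ovot\hat M\to\cB(H\otimes X)$ be the given representation. Then $a'b'ab=\cV^\sigma:=(\sigma\otimes\id)(\cV)$.

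Let $\cW$ be the left regular representation of $D(\G)$, on $F=L^2(D(\G))$. By Subsection \ref{lcqg}, we have $\cW^\sigma=a_Fb_F$ and $a_Fb_Fr^*=r^*b_Fa_F$ for suitable representations of $M$ and $\hat M$ on $F$. Thus $\Ad(\cW^\sigma)(q)=\Ad(a_F)(q)$ and $\Ad(\cW^\sigma)(r^*nr)=\Ad(r^*b_F)(n)$. By \eqref{invariance},
\begin{equation}\label{step3}
\Ad(\cW^\sigma)(\cE_0)\subseteq\cE_0\ovot\cB(F).
\end{equation}
Now regard $H\otimes X$, $F$ and $E\otimes E'$ as three legs. Since $\cV$ is a representation, $\cW^\sigma_{12}\cV^\sigma_{13}=\cV_{23}\cW^\sigma_{12}\cV_{23}^*$. By \eqref{step2} and \eqref{step3}, conjugation by the left hand side maps $\cE$ into $\cE_0\ovot\cB(F\otimes E\otimes E')$. Hence
\[
\Ad(\cW^\sigma)(\cE)\subseteq\cE_0\ovot\cB(F).
\]
The map $z\mapsto(\cW^\sigma(z\otimes1)\cW^{\sigma*})_{21}$ is a left action of the dual of $D(\G)$ on $\cB(H\otimes X)$. It leaves $\cE_0$ invariant by \eqref{step3}. Applying \eqref{detect} to this action gives $\cE\subseteq\cE_0$.
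\end{proof}

\section{Equivariant Eilenberg-Watts theorem - general version}

Put $\sR=\Reg(C,C)$. Throughout this section, $\sT$ is a full subcategory with
\[
\sR\subseteq\sT\subseteq\Corr(C,C)
\]
that is closed under fusion. The categories $\Corr(A,C)$ and $\Reg(A,C)$ are $\sT$-modules for $\boxtimes_C$. Every $\cG\in\Corr(A,B)$ gives a module functor $\cG\boxtimes_B-$, whose unitaries $S$ are the associators.

\begin{Def}
A $\sT$-module $\sM$ is \emph{non-degenerate} if the functor $-\lhd\Omega$ is faithful. Its \emph{regular part} $\sM_\reg$ is the full subcategory of subobjects of the objects $X\lhd\Omega$, where $X\in\sM$. We call $\sM$ \emph{regular} if it is non-degenerate and $\sM_\reg=\sM$.
\end{Def}

Any other generator of $\sR$ leads to the same notions. By Lemma \ref{regular}, $\sM_\reg$ is a submodule. It is generated by $X\lhd\Omega$ whenever $X$ generates $\sM$. Module functors preserve regular parts, and $(\sM_\reg)_\reg=\sM_\reg$. The module $\Corr(A,C)$ is non-degenerate, because $x\boxtimes1_\Omega=x\otimes1_H$ and $H\neq0$. Its regular part is $\Reg(A,C)$, again by Lemma \ref{regular}.

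\subsection{Coaction associated to an object}

Let $X$ be an object of a $\sT$-module $\sM$. Define a normal $*$-functor $\Reg(\C,C)\to\sM$ by
\[
X[Y]=X\lhd(L^2(C)\otimes Y),\qquad X[f]=1_X\lhd(1\otimes f).
\]
By \eqref{unitor}, $X[Y][Y']=X[Y\otimes Y']$. Put $P_X=\End(X\lhd\Omega)=\End(X[H])$, so that $\End(X[H_0\otimes H])=\cB(H)\ovot P_X$. Using the isomorphism $w:H\otimes H\to H_0\otimes H$, we define homomorphisms
\begin{align*}
\ell_X&:\End(\Omega)\to P_X,&\ell_X(f)&=1_X\lhd f,\\
\delta_X&:P_X\to\cB(H)\ovot P_X,&\delta_X(x)&=X[w](x\lhd1_\Omega)X[w]^*.
\end{align*}
If $\sM$ is non-degenerate, then $\delta_X$ is injective.

Lemma \ref{model} identifies $\End(\Omega)$ with $\cE(C^\circ)$. For $X\in\Corr(A,C)$, the same lemma and \eqref{equivariant} give
\begin{equation}\label{concrete}
P_X=\cE(N_X),\qquad\ell_X=\id\otimes\rho_X,\qquad\delta_X=\id\otimes\nu_X,
\end{equation}
where $\nu_X$ is viewed as a map $N_X\to\cE(N_X)$.

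\begin{Lem}\label{coaction}
For every object $X$ of a $\sT$-module and every $x\in P_X$, we have
\[
(\id\otimes\delta_X)\delta_X(x)=w_{12}\delta_X(x)_{13}w_{12}^*,\qquad\delta_X(x)\in\rho_H(C^\circ)'\ovot P_X.
\]
\end{Lem}

\begin{proof}
Consider $\tilde x=x\lhd1_\Omega\lhd1_\Omega\in\End(X[H\otimes H\otimes H])$. Conjugation by $X[w_{12}]$ takes it to $\delta_X(x)\lhd1_\Omega$, acting on $X[H_0\otimes H\otimes H]$. Conjugation by $X[w_{23}]$ takes this to $(\id\otimes\delta_X)\delta_X(x)$, as one sees on matrix entries with respect to a basis of $H_0$.

On the other hand, $X[w_{23}]=1_{X[H]}\lhd(1\otimes w)$ conjugates $\tilde x$ to $x\lhd1$, acting on $X[H\otimes H_0\otimes H]$. This is a direct sum of copies of $x\lhd1_\Omega$, so $X[w_{13}]$ conjugates it to $\delta_X(x)_{13}$. Finally, as an endomorphism of $X[H_0\otimes H_0\otimes H]$, the unitary $X[w_{12}]$ is $w\otimes1$. The first formula now follows from $w_{23}w_{12}=w_{12}w_{13}w_{23}$.

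For $c\in C^\circ$, put $f=\gamma^\circ(c)\in\End(\Omega)$. By \eqref{concrete} and the equivariance of $\rho_H$,
\[
1_\Omega\boxtimes f=1_{L^2(C)}\otimes w^*(\rho_H(c)\otimes1)w.
\]
Since $x\lhd1_\Omega$ commutes with $1_{X\lhd\Omega}\lhd f$, it follows that $\delta_X(x)$ commutes with $\rho_H(c)\otimes1$.
\end{proof}

Let $X$ and $X'$ be objects of two $\sT$-modules. We call a homomorphism $\theta:P_X\to P_{X'}$ \emph{compatible} if
\[
\theta\ell_X=\ell_{X'},\qquad\delta_{X'}\theta=(\id\otimes\theta)\delta_X.
\]

To pass between such maps and functors, we use an auxiliary $W^*$-category $\sM_X$. Its objects are the $K\in\sR$, and its morphisms $K\to K'$ are the morphisms $X\lhd K\to X\lhd K'$ in $\sM$. The category $\sT$ acts on it by $\boxtimes$ on objects and by $\lhd$ on morphisms. We record two observations.

\begin{enumerate}
\item[(a)] Every $K\in\sR$ admits morphisms $v_i:\Omega\to K$ with $\sum_iv_iv_i^*=1$. So the morphism spaces of $\sM_X$ are the $\sigma$-weakly closed spans of the products $(1\lhd f')\,x\,(1\lhd f)$, where $x\in P_X$ and $f,f'$ are morphisms of $\sR$.
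\item[(b)] Suppose that $X\lhd\Omega$ generates $\sM_\reg$. Then every object of $\sM_\reg$ is a subobject of some $X\lhd K$. So $\sM_\reg$ is equivalent, as a module, to the completion of $\sM_X$ under subobjects. The latter has as objects the pairs $(K,p)$ with $p$ a projection, and $(K,p)\lhd T=(K\boxtimes T,p\lhd1)$.
\end{enumerate}

\begin{Lem}\label{transport}
Let $\sM,\sN$ be non-degenerate $\sT$-modules. Let $X\in\sM$ and $X'\in\sN$ be such that $X\lhd\Omega$ and $X'\lhd\Omega$ generate the regular parts. If there is a compatible isomorphism $\theta:P_X\to P_{X'}$, then $\sM_\reg\simeq\sN_\reg$ as $\sT$-modules.
\end{Lem}

\begin{proof}
Embed each $K\in\sR$ in a multiple of $\Omega$, with range projection $p_K$, using the identity for $K=\Omega$. A morphism $K\to K'$ in $\sM_X$ is then a bounded matrix $x$ over $P_X$ with $x=\ell_X(p_{K'})x\ell_X(p_K)$. Applying $\theta$ entrywise gives a normal $*$-isomorphism $\Theta:\sM_X\to\sN_{X'}$. It is the identity on objects, extends $\theta$, and satisfies $\Theta(1\lhd f)=1\lhd f$. By (b), it remains to prove that
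\begin{equation}\label{strict}
\Theta(x\lhd1_T)=\Theta(x)\lhd1_T
\end{equation}
for all morphisms $x$ and all $T\in\sT$.

On $\cB(H)\ovot P_X$ the functor $\Theta$ acts as $\id\otimes\theta$, and $\Theta(X[w])=X'[w]$. So for $T=\Omega$ and $x\in P_X$, \eqref{strict} is the identity $(\id\otimes\theta)\delta_X=\delta_{X'}\theta$. It is clear for $x=1\lhd f$, so by (a) it holds for $T=\Omega$ and all $x$. For $T\in\sR$, it follows by writing $x\lhd1_T=\sum_i(1\lhd v_i)(x\lhd1_\Omega)(1\lhd v_i^*)$. For general $T$ we have $T\boxtimes\Omega\in\sR$, whence
\[
\Theta(x\lhd1_T)\lhd1_\Omega=\Theta(x\lhd1_{T\boxtimes\Omega})=\Theta(x)\lhd1_T\lhd1_\Omega.
\]
Non-degeneracy now gives \eqref{strict}.
\end{proof}

\subsection{From module category to dynamical system}

\begin{Prop}\label{reconstruction}
For every non-degenerate $\sT$-module $\sM$, there is a $\G$-$W^*$-algebra $B$ such that $\sM_\reg\simeq\Reg(B,C)$ as $\sT$-modules.
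\end{Prop}

\begin{proof}
Let $X$ be a generator of $\sM$, and write $P,\ell,\delta$ for $P_X,\ell_X,\delta_X$. Define the von Neumann algebra
\[
N=\{x\in P\mid\delta(x)\in M\ovot P\}.
\]
Since $w\in\cB(H)\ovot M$, Lemma \ref{coaction} gives $(\id\otimes\delta)\delta(P)\subseteq\cB(H)\ovot M\ovot P$. Slicing the first leg, we find $\delta(P)\subseteq\cB(H)\ovot N$. In particular, $\delta$ restricts to an injective homomorphism $\nu:N\to M\ovot N$. As $w$ implements $\Delta$ on $M$, Lemma \ref{coaction} shows that $\nu$ is a left action and that $\delta(P)\subseteq\cE(N)$.

Put $\rho=\ell\circ\gamma^\circ:C^\circ\to P$. Applying the functor $X\lhd-$ to the definition of $\delta_{L^2(C)}$ and using \eqref{concrete}, we get
\begin{equation}\label{deltaell}
\delta(\ell(f))=(\id\otimes\ell)\delta_{L^2(C)}(f)=(\id\otimes\rho)(f),\qquad f\in\cE(C^\circ).
\end{equation}
For $f=\gamma^\circ(c)$, this shows that $\rho$ maps $C^\circ$ equivariantly into $N$. For $f=q\otimes1$, it shows that $Q\otimes1\subseteq\delta(P)$. Since also $\nu(N)\subseteq\delta(P)$, Theorem \ref{commutation} implies that
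\[
\delta:P\to\cE(N)
\]
is an isomorphism.

Let $B$ be the $\G$-$W^*$-algebra with $(B^\circ,\beta^\circ)=(N,\nu)$. Let $X'=L^2(B)\in\Corr(B,C)$, with right action given by $\rho$. Then $(N_{X'},\nu_{X'})=(N,\nu)$, so $P_{X'}=\cE(N)$. The isomorphism $\delta:P\to P_{X'}$ is compatible, by \eqref{concrete}, \eqref{deltaell} and the equality $(\id\otimes\nu)\delta=(\id\otimes\delta)\delta$. Since $X'\boxtimes\Omega=\Omega_{B,C}$, Lemma \ref{transport} finishes the proof.
\end{proof}

\subsection{From module functor to equivariant correspondence}

The fixed point argument in the first half of the next proof is adapted from \cite[Theorem 3.5]{DR25}.

\begin{Prop}\label{EW}
For all $\G$-$W^*$-algebras $A$ and $B$, the functor
\[
\Corr(A,B)\to\Fun_\sT(\Reg(B,C),\Corr(A,C)):\ \cG\mapsto\cG\boxtimes_B-
\]
is fully faithful, and every module functor is unitarily isomorphic to one in its image.
\end{Prop}

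\begin{proof}
Faithfulness is clear, since $t\boxtimes1_{\Omega_{B,C}}=t\otimes1_H$. Let $\eta:\cG\boxtimes-\Rightarrow\cG'\boxtimes-$ be a module transformation, and let $y:\cG\otimes H\to\cG'\otimes H$ be its component at $\Omega_{B,C}=L^2(B)\otimes H$. Its component at $L^2(B)\otimes H\otimes H=\Omega_{B,C}\boxtimes\Omega$ is $y_{12}$. By naturality, its component at $L^2(B)\otimes H_0\otimes H$ is $y_{13}$, and
\[
w_{23}y_{12}w_{23}^*=y_{13}.
\]
The third leg of the left hand side lies in $M$. So the second leg of $y$ lies in $M$, and $(\id\otimes\Delta)(y)=y_{13}$. Hence $y=t\otimes1$ for some operator $t:\cG\to\cG'$.

The operator $t$ is $A$-linear and equivariant, because $y$ is. Next, use naturality with respect to $\beta^\circ(b)\in\cE(B^\circ)=\End(\Omega_{B,C})$, where $b\in B^\circ$. By Lemma \ref{model}, $1\otimes t$ intertwines
\[
(\id\otimes\rho_\cG)\beta^\circ(b)=U_{\cG,21}^*(1\otimes\rho_\cG(b))U_{\cG,21}
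\]
with the corresponding operator for $\cG'$. As $t$ is equivariant, it is right $B$-linear. Now $\eta$ and $t\boxtimes1$ agree on a generator, so they are equal. This proves fullness.

Let $(F,S)$ be a module functor, and put $X=\Omega_{B,C}$ and $Y=F(X)$. For a morphism $x:X\boxtimes K\to X\boxtimes K'$ with $K,K'\in\sR$, put $\Theta(x)=S_{X,K'}F(x)S_{X,K}^*$. Naturality of $S$ and \eqref{modulefunctor} give $\Theta(1\boxtimes f)=1\boxtimes f$ and $\Theta(x\boxtimes1_\Omega)=\Theta(x)\boxtimes1_\Omega$. So $\Theta$ restricts to a compatible homomorphism $\theta:\cE(N_X)\to\cE(N_Y)$. By \eqref{concrete},
\begin{equation}\label{theta}
(\id\otimes\nu_Y)\theta(z)=(\id\otimes\theta\nu_X)(z),\qquad z\in\cE(N_X).
\end{equation}
If $z\in\nu_X(N_X)$, the first leg of the right hand side lies in $M$. Since $\nu_Y$ is injective, $\theta(z)\in M\ovot N_Y$, and so $\theta(z)\in\nu_Y(N_Y)$ by \eqref{corner}. Thus there is a homomorphism $\vartheta:N_X\to N_Y$ with $\theta\nu_X=\nu_Y\vartheta$. Substituting this in \eqref{theta} gives
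\[
\theta(z)=(\id\otimes\vartheta)(z),\qquad z\in\cE(N_X).
\]
In particular, $\vartheta$ is equivariant. Evaluating $\theta\ell_X=\ell_Y$ on $\gamma^\circ(C^\circ)$ gives $\vartheta\rho_X=\rho_Y$.

Let $B_1$ be the $\G$-$W^*$-algebra with $B_1^\circ=N_X$. Since $C\neq0$, the representation $\pi_X$ is faithful, so $X$ is a Morita correspondence in $\Corr(B,B_1)$. Through $\vartheta$, we have $Y\in\Corr(A,B_1)$. Put
\[
\cG=Y\boxtimes_{B_1}\overline X\in\Corr(A,B).
\]
There is a unitary $u:\cG\boxtimes_BX\to Y$ in $\Corr(A,B_1)$. It satisfies $u(1\boxtimes n)u^*=\vartheta(n)$ for $n\in N_X$, so it is also a morphism in $\Corr(A,C)$. Define unitaries
\[
\eta_K=S_{X,K}^*(u\boxtimes1_K):\cG\boxtimes X\boxtimes K\to F(X\boxtimes K),\qquad K\in\sR.
\]
They are natural for the morphisms $1_X\boxtimes f$. They are also natural for $x\in P_X$, because Lemma \ref{model} gives $(u\boxtimes1)(1\boxtimes x)(u\boxtimes1)^*=(\id\otimes\vartheta)(x)=\theta(x)$. By (a), they are natural for all morphisms $X\boxtimes K\to X\boxtimes K'$. Moreover, \eqref{modulefunctor} gives $S_{X\boxtimes K,T}\eta_{K\boxtimes T}=\eta_K\boxtimes1_T$ for $T\in\sT$. Since $X\boxtimes\Omega$ generates $\Reg(B,C)$, restricting to subobjects as in (b) yields a unitary module transformation $\cG\boxtimes-\Rightarrow F$.
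\end{proof}

\begin{Prop}\label{restriction}
For every $\sT$-module $\sM$ and every $\G$-$W^*$-algebra $A$, the restriction functor
\[
\Fun_\sT(\sM,\Corr(A,C))\to\Fun_\sT(\sM_\reg,\Corr(A,C))
\]
is fully faithful and surjective on objects.
\end{Prop}

\begin{proof}
We use Proposition \ref{EW} with $B=C$. Throughout, $K$ ranges over $\sR$. Recall that an identity between morphisms of $\Corr(A,C)$ can be checked after applying $-\boxtimes1_\Omega$.

Let $F,G$ be module functors on $\sM$, and let $\eta$ be a module transformation between their restrictions. Any extension $\tilde\eta$ must satisfy
\[
\tilde\eta_X\boxtimes1_K=S^G_{X,K}\,\eta_{X\lhd K}\,S^{F*}_{X,K},\qquad X\in\sM.
\]
By \eqref{modulefunctor}, the right hand side is a module transformation $F(X)\boxtimes-\Rightarrow G(X)\boxtimes-$. So the formula defines a unique morphism $\tilde\eta_X$. It is natural in $X$ and equals $\eta_X$ for $X\in\sM_\reg$. For $T\in\sT$, \eqref{modulefunctor} gives
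\[
(S^G_{X,T}\,\tilde\eta_{X\lhd T}\,S^{F*}_{X,T})\boxtimes1_K=S^G_{X,T\boxtimes K}\,\eta_{X\lhd T\lhd K}\,S^{F*}_{X,T\boxtimes K}=\tilde\eta_X\boxtimes1_T\boxtimes1_K.
\]
Thus $\tilde\eta$ is a module transformation.

Next, let $(F,S)$ be a module functor on $\sM_\reg$. For $X\in\sM$, the assignment $K\mapsto F(X\lhd K)$ is a module functor on $\sR$. So we can choose $\tilde F(X)\in\Corr(A,C)$ and a unitary module transformation
\[
s_{X,K}:F(X\lhd K)\to\tilde F(X)\boxtimes K.
\]
For $X\in\sM_\reg$, we choose $\tilde F(X)=F(X)$ and $s=S$. Given $x:X\to X'$ and $T\in\sT$, define $\tilde F(x)$ and $\tilde S_{X,T}$ by
\[
\tilde F(x)\boxtimes1_K=s_{X',K}F(x\lhd1_K)s_{X,K}^*,\qquad\tilde S_{X,T}\boxtimes1_K=s_{X,T\boxtimes K}\,s_{X\lhd T,K}^*.
\]
This is possible because both right hand sides are module transformations in $K$. Taking $K=\Omega$, we see that $\tilde F$ is a normal $*$-functor and that the $\tilde S_{X,T}$ are natural unitaries. After applying $-\boxtimes1_K$, both sides of \eqref{modulefunctor} for $\tilde S$ become $s_{X,T\boxtimes T'\boxtimes K}\,s^*_{X\lhd T\lhd T',K}$. So $(\tilde F,\tilde S)$ is a module functor, and it extends $(F,S)$.
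\end{proof}

\subsection{Equivariant Eilenberg-Watts theorem}

Let $\sM$ be a $\sT$-module, $B$ a $\G$-$W^*$-algebra and $\Phi:\sM\to\Corr(B,C)$ a module functor. We call $(B,\Phi)$ a \emph{universal pair} for $\sM$ if
\[
\Corr(A,B)\to\Fun_\sT(\sM,\Corr(A,C)):\ \cG\mapsto\cG\boxtimes_B\Phi(-)
\]
is an equivalence for every $\G$-$W^*$-algebra $A$. We can now prove our main result.

\begin{Theorem}[Equivariant Eilenberg-Watts theorem, general version]\label{main}
Let $\sM$ be any $\sT$-module.
\begin{enumerate}
\item There is a universal pair $(B,\Phi)$ for $\sM$. If $(B_1,\Phi_1)$ is another one, then $\Phi_1\cong\cG\boxtimes_B\Phi(-)$ for a Morita correspondence $\cG\in\Corr(B_1,B)$.
\item The functor $\Phi$ is faithful if and only if $\sM$ is non-degenerate. In that case, it restricts to an equivalence $\sM_\reg\simeq\Reg(B,C)$.
\item Conversely, every pair $(B,\Phi)$ that restricts to an equivalence $\sM_\reg\simeq\Reg(B,C)$ is universal. In particular, for all $A$ and $B$, fusion induces equivalences
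\begin{align*}
\Corr(A,B)&\simeq\Fun_\sT(\Corr(B,C),\Corr(A,C))\\
&\simeq\Fun_\sT(\Reg(B,C),\Reg(A,C)).
\end{align*}
\end{enumerate}
\end{Theorem}

\begin{proof}
We start with (3). Follow the functor $\cG\mapsto\cG\boxtimes\Phi(-)$ by restriction to $\sM_\reg$. The composite is an equivalence by Proposition \ref{EW}, and the restriction is one by Proposition \ref{restriction}. So $(B,\Phi)$ is universal. The displayed equivalences follow, since module functors preserve regular parts.

Suppose that $\sM$ is non-degenerate. Proposition \ref{reconstruction} gives an equivalence $\sM_\reg\simeq\Reg(B,C)$, and Proposition \ref{restriction} extends it to a module functor $\Phi$ on $\sM$. This pair is universal by (3). If $\Phi(x)=0$, then $\Phi(x\lhd1_\Omega)=0$, so $x\lhd1_\Omega=0$ and $x=0$. Thus $\Phi$ is faithful.

For general $\sM$, let $\mathcal I$ be the $\sigma$-weakly closed $*$-ideal of morphisms $x$ with $x\lhd1_\Omega=0$. Such an $x$ satisfies $x\lhd1_K=0$ for all $K\in\sR$, so $\mathcal I$ is stable under the action of $\sT$. Passing to $\sM/\mathcal I$ cuts each endomorphism algebra by a central projection, so $\sM/\mathcal I$ is again a $\sT$-module. It is non-degenerate, because $\Omega\boxtimes\Omega$ is a non-zero multiple of $\Omega$. Every module functor from $\sM$ to a non-degenerate module vanishes on $\mathcal I$. Therefore a universal pair for $\sM/\mathcal I$ is also one for $\sM$, and its functor is not faithful on $\sM$ unless $\mathcal I=0$.

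Finally, let $(B,\Phi)$ and $(B_1,\Phi_1)$ be universal. There are $\cG$ and $\cG_1$ with $\Phi_1\cong\cG\boxtimes\Phi(-)$ and $\Phi\cong\cG_1\boxtimes\Phi_1(-)$. Full faithfulness gives $\cG_1\boxtimes\cG\cong L^2(B)$ and $\cG\boxtimes\cG_1\cong L^2(B_1)$. So the correspondence underlying $\cG$ is invertible, and hence $\cG$ is a Morita correspondence \cite{Rie74}. This proves (1). It also shows that (2), which we have checked for one universal pair, holds for all of them.
\end{proof}

\begin{Cor}\label{biequivalence}
The assignments $A\mapsto\Reg(A,C)$ and $\cG\mapsto\cG\boxtimes-$ define a biequivalence from the bicategory of $\G$-$W^*$-algebras and equivariant correspondences onto the $2$-category of regular $\sT$-modules. In particular, the latter does not depend on $C$ or $\sT$, up to biequivalence.
\end{Cor}

\begin{proof}
The associators and unitors of Connes fusion make this a pseudofunctor. It is an equivalence on morphism categories by Theorem \ref{main}(3), and it is essentially surjective by Theorem \ref{main}(1) and (2).
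\end{proof}

One may ask whether the target $\Corr(A,C)$ in Theorem \ref{main} can be made arbitrary as well. Let $\sM,\sN$ be non-degenerate $\sT$-modules with universal pairs $(B,\Phi)$ and $(A,\Psi)$. Composition with $\Psi$ gives a functor
\[
\Gamma_{\sM,\sN}:\Fun_\sT(\sM,\sN)\to\Fun_\sT(\sM,\Corr(A,C))\simeq\Corr(A,B).
\]

\begin{Theorem}\label{sharp}
Let $\sM$ and $\sN$ range over the non-degenerate $\sT$-modules.
\begin{enumerate}
\item For fixed $\sM$, the functor $\Gamma_{\sM,\sN}$ is an equivalence for all $\sN$ if and only if $\sM$ is regular.
\item For fixed $\sN$, it is an equivalence for all $\sM$ if and only if $\Psi:\sN\to\Corr(A,C)$ is an equivalence.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) If $\sM$ is regular, module functors on $\sM$ take values in the regular parts, and there $\Psi$ is an equivalence. For the converse, first take $\sN=\sM_\reg$, with $\Psi$ the restriction of $\Phi$. We obtain a module functor $F:\sM\to\sM_\reg$ with $\Phi F\cong\Phi$. Since $\Gamma_{\sM,\sM}$ is fully faithful, $F\cong\id_\sM$. So $\sM=\sM_\reg$.

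(2) Sufficiency is clear. For necessity, take $\sM=\Corr(A,C)$. We obtain a module functor $F:\Corr(A,C)\to\sN$ with $\Psi F\cong\id$. Then $\Psi F\Psi\cong\Psi$, and full faithfulness of $\Gamma_{\sN,\sN}$ gives $F\Psi\cong\id_\sN$.
\end{proof}

The following examples show that Theorem \ref{main}(2) cannot be improved, even if $C=\C$, $\sT=\Rep(\G)$ and the unit acts as the identity.

\begin{Exa}
Let $\G=\mathbb Z$, and let $K_{\mathrm{pp}}$ be the closed span of the eigenvectors in a representation $K$. A convolution with a non-atomic measure is non-atomic, so $(K\otimes K')_{\mathrm{pp}}=K_{\mathrm{pp}}\otimes K'_{\mathrm{pp}}$. Hence $X\lhd K=X\otimes K_{\mathrm{pp}}$ makes the category of Hilbert spaces a module. The regular representation acts as zero, so this module is degenerate and $B=0$.
\end{Exa}

\begin{Exa}
Let $\G$ be non-compact, so that the trivial representation is not regular. For $X\in\Rep(\G)$, let $e_X$ be the projection onto the orthogonal complement of the largest regular subrepresentation. Let $\sM$ consist of the pairs $(X,p)$, where $p\le e_X$ is a projection in $\End(X)$. Morphisms are the intertwiners $t$ with $tp=p't$. Since $e_{X\otimes K}\le e_X\otimes1$, the formula
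\[
(X,p)\lhd K=(X\otimes K,e_{X\otimes K}(p\otimes1))
\]
defines a non-degenerate module. By Theorem \ref{main}(3), the forgetful functor $\Phi:\sM\to\Rep(\G)$ is universal. It is not full, as there is no non-zero morphism $(\C,0)\to(\C,1)$.
\end{Exa}

\subsection{The \texorpdfstring{$\Rep(\G)$}{Rep(G)}-module and \texorpdfstring{$\Rep(\hat\G)$}{dual}-module versions}

For $C=\C$, take $\sT=\Rep(\G)$ or $\sT=\sR$. Then Theorem \ref{main}(3) gives the four equivalences of \cite[Theorem 3.8]{DR25}. We now explain how the dual version fits in.

Following \cite[Section 4]{DR25}, give $\Rep(\hat\G)$ the tensor product $U_{K',23}U_{K,13}$. Let $\phi_K$ be the representation of $C_0^u(\G)$ associated with $K\in\Rep(\hat\G)$. Let $U_\alpha^K$ be the image under $\id\otimes\phi_K$ of the universal lift of $U_\alpha$. Then $\alpha_K(a)=U_\alpha^K(a\otimes1)U_\alpha^{K*}$ lies in $A\ovot\cB(K)$, and $\Rep(A)$ is a $\Rep(\hat\G)$-module for $\pi\lhd K=(\pi\otimes\id)\alpha_K$.

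\begin{Lem}\label{dual}
Let $C=(M,\Delta)$. Then $\Rep(\hat\G)$ is tensor equivalent to a category $\sT$ with $\sR\subseteq\sT\subseteq\Corr(M,M)$. Under this equivalence, $\Rep(A)\simeq\Reg(A,M)$ as modules.
\end{Lem}

\begin{proof}
The unitary implementation of $\Delta$ is $V$. An equivariant homomorphism $\kappa:A\to\cB(K)\ovot M$, for the action $\id\otimes\Delta$ on the target, defines an object
\[
\langle\kappa\rangle=(K\otimes L,\kappa,1\otimes\rho_{L^2(M)},V_{23})\in\Corr(A,M).
\]
The unitor identifies $\langle\kappa\rangle\boxtimes_M\langle\kappa'\rangle$ with $\langle(\id\otimes\kappa')\kappa\rangle$. A morphism between such objects commutes with $1\otimes M'$ and $1\otimes\hat M'$, so it has the form $t\otimes1$.

Put $I_A(\pi)=\langle(\pi\otimes\id)\alpha\rangle$. This functor on $\Rep(A)$ is fully faithful, since the slices of $\alpha(A)$ generate $A$. For $Y\in\Rep^\G(A)$, the unitary $U_Y$ is an isomorphism $Y\otimes L^2(M)\to I_A(\pi_Y)$. Taking $Y=L^2(A)\otimes L$, we see that $I_A$ sends a generator to $\Omega_{A,M}$. So $I_A$ is an equivalence onto $\Reg(A,M)$.

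For $K\in\Rep(\hat\G)$ and $m\in M$, put $\sigma_K(m)=U_K(1\otimes m)U_K^*$. The representation identity for $U_K$ reads
\[
(\sigma_K\otimes\id)(W^*)=W_{23}^*U_{K,13}.
\]
This formula shows that $\sigma_K$ is an equivariant homomorphism $M\to\cB(K)\ovot M$, that $K\mapsto\langle\sigma_K\rangle$ is fully faithful, and that $(\id\otimes\sigma_{K'})\sigma_K=\sigma_{K\otimes K'}$. Let $\sT$ be the essential image. It contains $\sR$, because $\langle\sigma_K\rangle=I_M(\pi)$ when $U_K=(\pi\otimes\id)(W^*)$.

Finally, $\sigma_K$ extends $(\phi_K\otimes\id)\Delta^{u,r}$, where $\Delta^{u,r}$ is the half-lifted comultiplication \cite[Section 2.3]{DR25}. Hence $(\id\otimes\sigma_K)(U_\alpha)=U^K_{\alpha,12}U_{\alpha,13}$, and so $(\id\otimes\sigma_K)\alpha=(\alpha_K\otimes\id)\alpha$. This says that $I_A(\pi)\boxtimes_M\langle\sigma_K\rangle=I_A(\pi\lhd K)$.
\end{proof}

Thus the last equivalence in \eqref{known} is also a case of Theorem \ref{main}. Corollary \ref{biequivalence} now specializes as follows.

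\begin{Cor}\label{special}
Let $\G$ be a locally compact quantum group.
\begin{enumerate}
\item A $\Rep(\G)$-module is equivalent to $\Rep(B\rtimes\G)$ for some $\G$-$W^*$-algebra $B$ if and only if $-\lhd L^2(\G)$ is faithful and sends a generator to a generator.
\item A $\Rep(\hat\G)$-module is equivalent to $\Rep(B)$ for some $\G$-$W^*$-algebra $B$ if and only if $-\lhd L^2(\hat\G)$ is faithful and sends a generator to a generator.
\end{enumerate}
In both cases, $B$ is unique up to equivariant Morita equivalence, and the modules in question form a $2$-category that is biequivalent to the bicategory of equivariant correspondences.
\end{Cor}

\section{Drinfeld center of \texorpdfstring{$\Corr(C,C)$}{Corr(C,C)}}

As in \cite{DR25}, the Drinfeld center $\cZ$ is defined with unitary half-braidings. We deduce its independence of $C$ from Theorem \ref{main}. The argument is an analogue of the Morita invariance of the center in the algebraic setting \cite{Sch01}.

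\begin{Theorem}\label{center}
For every non-zero $\G$-$W^*$-algebra $C$, there is an equivalence $\cZ(\Corr(C,C))\simeq\Rep(D(\G))$ of braided $W^*$-tensor categories.
\end{Theorem}

\begin{proof}
For a finite set $\mathcal S$ of non-zero $\G$-$W^*$-algebras, define a category $\cZ_{\mathcal S}$ as follows. An object consists of correspondences $Z_A\in\Corr(A,A)$ and natural unitaries
\[
c_Y:Z_A\boxtimes Y\to Y\boxtimes Z_B,\qquad A,B\in\mathcal S,\quad Y\in\Corr(A,B),
\]
such that
\begin{equation}\label{halfbraiding}
c_{Y\boxtimes Y'}=(1\boxtimes c_{Y'})(c_Y\boxtimes1).
\end{equation}
A morphism is a family $f_A:Z_A\to Z_A'$ with $(1\boxtimes f_B)c_Y=c'_Y(f_A\boxtimes1)$. The tensor product is given by $Z_A\boxtimes Z'_A$ and $(c_Y\boxtimes1)(1\boxtimes c_Y')$, and the braiding is $(c_{Z_A'})_A$. For $C\in\mathcal S$, restriction is a strict braided tensor $*$-functor
\[
\cZ_{\mathcal S}\to\cZ_{\{C\}}=\cZ(\Corr(C,C)).
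\]
We claim that it is an equivalence. We use Theorem \ref{main}(3) with $\sT=\Corr(C,C)$.

Let $(Z,e)\in\cZ(\sT)$. For $A\in\mathcal S$, the unitaries $S_{X,T}=1_X\boxtimes e_T^*$ make $-\boxtimes Z$ a module endofunctor of $\Corr(A,C)$. So there are $Z_A\in\Corr(A,A)$ and natural unitaries $c_X:Z_A\boxtimes X\to X\boxtimes Z$ with
\[
c_{X\boxtimes T}=(1\boxtimes e_T)(c_X\boxtimes1),\qquad X\in\Corr(A,C),\quad T\in\sT.
\]
For $A=C$, we choose $Z_C=Z$ and $c=e$. Let $Y\in\Corr(A,B)$. By the last display, $(1_Y\boxtimes c_X)^*c_{Y\boxtimes X}$ is a module transformation in $X\in\Corr(B,C)$. Hence there is a unique unitary $c_Y$ with
\begin{equation}\label{cY}
c_Y\boxtimes1_X=(1_Y\boxtimes c_X)^*c_{Y\boxtimes X}.
\end{equation}
It is natural in $Y$, and for $B=C$ it is the unitary already defined. After applying $-\boxtimes1_X$, both sides of \eqref{halfbraiding} become $(1\boxtimes c_X)^*c_{Y\boxtimes Y'\boxtimes X}$. So $(Z,e)$ extends to an object of $\cZ_{\mathcal S}$.

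Next, let $f_C$ be a morphism between the restrictions of two objects of $\cZ_{\mathcal S}$. Any extension must satisfy
\[
f_A\boxtimes1_X=c_X'^*(1\boxtimes f_C)c_X,\qquad X\in\Corr(A,C).
\]
The right hand side is a module transformation in $X$, so this defines a unique $f_A$. For $Y\in\Corr(A,B)$ and $X\in\Corr(B,C)$, \eqref{cY} gives
\[
\big(c_Y'(f_A\boxtimes1)\big)\boxtimes1_X=(1\boxtimes c_X')^*(1\boxtimes f_C)c_{Y\boxtimes X}=\big((1\boxtimes f_B)c_Y\big)\boxtimes1_X.
\]
So $(f_A)_A$ is a morphism, and the claim is proven.

Taking $\mathcal S=\{C,\C\}$, we obtain braided equivalences
\[
\cZ(\Corr(C,C))\simeq\cZ_{\mathcal S}\simeq\cZ(\Rep(\G)).
\]
By \cite[Theorem 5.3 and Proposition 5.4]{DR25}, the last category is isomorphic to $\Rep(D(\G))$ as a braided $W^*$-tensor category.
\end{proof}

\end{document}
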